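# Critical Rabi coupling of light-dressed Bose polarons in one dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Rabi-coupled spin-1/2 impurity in a one-dimensional Bose gas, with only one spin state interacting with the bath. Its ground state has been described by an effective Hamiltonian fitted to simulations. We prove from the many-body Hamiltonian a closed energy formula without free parameters. It is asymptotically exact for a weakly interacting bath, from weak to strong impurity coupling, uniformly in the Rabi frequency, the detuning and the size of the gas. At strong coupling it gives a critical Rabi frequency. Below it the spin population jumps as a function of the detuning, which the fitted model cannot reproduce. Above it the residue read from the spin length equals one. We also prove that this residue never decreases with the drive, for any particle number and couplings. Finally, we find the threshold at which light holds an immiscible impurity inside a trapped cloud.

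## 1 Introduction

An impurity in a Bose gas distorts its host and forms a Bose polaron [2]. In one dimension the distortion is commonly computed from the Gross–Pitaevskii (GP) equation with a point defect [3,4], and the expulsion of a repulsive impurity from a trapped cloud has been studied numerically [5]. Rigorous derivations of GP theory control the total energy of the one-dimensional gas [6,7]. Rigorous polaron Hamiltonians have been derived for undriven impurities in condensates of fixed volume [8,9].

A field that couples two internal states dresses the impurity a second time. This has been explored for Fermi polarons [10–12], for Bose polarons with one-excitation trial states [13], and for an ideal Bose gas in a mean-field-like approximation [14]. An immobile two-level atom coupled to phonons realizes the spin-boson model [15].

The closest work is that of Koutentakis et al. [1], who simulated a driven impurity among 100 trapped bosons. They matched the data with a single-particle Hamiltonian containing an adjustable mass, energy shift and residue. They concluded that the drive increases the residue and can stabilize a strongly repulsive polaron. These conclusions rest on numerics at selected parameters, and the range of validity of the model was not determined.

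In this work we replace the fitted model by a theorem for the full Hamiltonian. It contains the leading order of that model as its weak-coupling case, and extends to couplings where the model fails. The trial state behind our formula, a pure spin times a deformed bath, is familiar from Rabi- and Dicke-type models, where it also produces bistability [16,17]. Our contribution is the matching lower bound for the driven, interacting gas, and the phase diagram that follows. Condensation is not assumed. The proof uses the exact equation for the one-body density [18,19] and Griffiths' lemma on derivatives of concave functions [20].

Section 2 defines the setup and Sec. 3 states the energy formula. Section 4 treats the residue and the critical Rabi coupling, and Sec. 5 the repulsive polaron. We conclude in Sec. 6. Appendices A and B prove the energy formula.

## 2 Hamiltonian and characteristic scales

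We set $\hbar$ and the boson mass to one. The Hamiltonian is

$$
\hat H=\hat H_B-\frac{\partial_X^2}{2M}+U(X)+g\hat P\,\hat n(X)+\Delta\hat S_z+\Omega\hat S_x,\tag{1}
$$

$$
\hat H_B=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g_B\sum_{i<j}\delta(x_i-x_j).
$$

Here $\hat n(X)=\sum_i\delta(x_i-X)$, $\hat P=\hat S_z+\frac12$, $g_B>0$ and $\Omega\ge0$. The detuning is normalized as in the effective Hamiltonian of Ref. [1]. We treat harmonic traps, $V=\omega_B^2x^2/2$ and $U=M\omega_I^2X^2/2$, as well as a ring with $V=U=0$. The ground-state energies of $\hat H$ and $\hat H_B$ are $E$ and $E_B$.

Define $\mu$ by $\int(\mu-V)_+\,dx=g_BN$. Let $R$ be the Thomas–Fermi radius, or half the circumference of the ring. We also use

$$
n=\frac{\mu}{g_B},\quad c=\frac1\xi=\sqrt\mu,\quad \gamma=\frac{g_B}{n},\quad \Lambda=\mu+|g|n,\quad \nu(X)=(\mu-V(X))_+ .
$$

The simulations of Ref. [1] have $\gamma\approx0.03$ and $R/\xi\approx13$.

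For $\Omega>0$ the Perron–Frobenius theorem gives a unique real ground state whose two spin components have opposite signs. Hence $\langle\hat S_y\rangle=0$ and $\langle\hat S_x\rangle<0$. The population $\langle\hat P\rangle$ is continuous and non-increasing in $\Delta$, and takes every value in $(0,1)$. We define

$$
\mathcal Z(\Omega)=2\inf_\Delta|\langle\hat{\mathbf S}\rangle| .\tag{2}
$$

In the two-level model this equals the residue, and it is the observable from which Ref. [1] infers undressing. We call it the residue below. It should not be confused with the overlap with the non-interacting ground state.

## 3 Parameter-free effective description

### 3.1 Ground-state energy

The known GP energy of an immobile defect of strength $\lambda$, at local chemical potential $\nu\ge0$, is [3,4]

$$
\mathcal E(\lambda,\nu)=\frac1{g_B}\int_0^\lambda f(\lambda',\nu)^2d\lambda'
=\frac1{g_B}\Big(\tfrac43\nu^{3/2}-\nu f-\tfrac13f^3\Big),\qquad
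f(\lambda,\nu)=\frac{\sqrt{\lambda^2+4\nu}-\lambda}{2}.\tag{3}
$$

Write $q=1-p$. The lowest Zeeman energy of a spin with population $p$ is

$$
s(p)=\Delta\big(p-\tfrac12\big)-\Omega\sqrt{pq}.
$$

**Theorem 1.** *Fix $M>0$ and $\eta_0>0$. Along any sequence of parameters with*

$$
\gamma\to0,\qquad \xi/R\to0,\qquad \omega_I/\Lambda\to0,\qquad |g|\le\eta_0c,
$$

*and with arbitrary $\Delta$ and $\Omega$,*

$$
E-E_B=\min_{|X|\le R,\ 0\le p\le1}\Big\{U(X)+\mathcal E\big(gp,\nu(X)\big)+s(p)\Big\}+o(\Lambda).\tag{4}
$$

No relation between $\gamma$ and $R/\xi$ is required, so the thermodynamic limit may be taken first. The theorem covers weak coupling, $g\sim g_B$, where $\Lambda\sim\mu$. It also covers strong coupling, $g\sim c$, where $\Lambda\sim nc\gg\mu$ and the impurity changes the local density by a finite fraction.

The bath thus responds to the averaged coupling $gp$. The polaron energy enters as $\mathcal E(gp)$, whereas a model with a fixed spin-up energy has $p\,\mathcal E(g)$. These differ because $\mathcal E$ is concave.

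Equation (4) also determines observables. If $\hat H$ depends linearly on a parameter $a$, then $E(a+h)\le E(a)+h\langle\partial_a\hat H\rangle$ for both signs of $h$. Apply this to $\Delta$, $\Omega$ and the strength of $U$, and pass to the limit in Eq. (4). The one-sided derivative of a minimum over a compact set is the smallest derivative among the minimizers. We obtain the following rule, with energies in units of $\Lambda$:

> **(R)** Every limit point of $(\langle\hat S_z\rangle,\langle\hat S_x\rangle,\langle U\rangle)$ lies in the convex hull of the points $(p-\frac12,-\sqrt{pq},U(X))$ over the minimizers of the limiting functional.

### 3.2 Several impurities

**Corollary 2.** *For a fixed number $N_I$ of bosonic impurities without direct interaction, Eq. (4) holds with $(g,\Delta,\Omega,U)$ replaced by $N_I(g,\Delta,\Omega,U)$.*

*Proof.* Write the Hamiltonian as $N_I^{-1}\sum_a(\hat H_B+N_I\hat h_a)$, where $\hat h_a$ collects all terms involving impurity $a$. Each bracket has the form (1), with the rescaled parameters and mass $M/N_I$. Theorem 1 gives the lower bound. For the upper bound, put all impurities in the wave packet and spin state of Appendix B.2. This has the same energy as the single-impurity trial state with rescaled parameters. ∎

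## 4 Undressing of the polaron by light

### 4.1 Monotonic growth of the residue

The trend seen numerically in Ref. [1] holds without any limit.

**Proposition 3.** *For all $N$, $M$, $g$, $g_B$ and trap frequencies, $\mathcal Z(\Omega)$ is non-decreasing on $\Omega>0$.*

*Proof.* Let $\Omega<\Omega'$, and take the ground state at any $(\Delta',\Omega')$. Choose $\Delta$ so that the ground state at $(\Delta,\Omega)$ has the same $\langle\hat S_z\rangle$. Use each state as a trial state for the other Hamiltonian and add the two inequalities. This gives $(\Omega'-\Omega)(\langle\hat S_x\rangle'-\langle\hat S_x\rangle)\le0$. Both expectation values are negative, so $|\langle\hat{\mathbf S}\rangle'|\ge|\langle\hat{\mathbf S}\rangle|\ge\mathcal Z(\Omega)/2$. Now take the infimum over $\Delta'$. ∎

### 4.2 Critical Rabi coupling

Fix $\eta=g/c\neq0$ and set $\tilde\Delta=\Delta/nc$, $\tilde\Omega=\Omega/nc$. We consider the three cases in which Eq. (4) can be evaluated at $X=0$: a ring, a trap with $g<0$, and a trap with $g>0$ and $U(R)\gg nc$. Then $(E-E_B)/nc$ tends to the minimum of

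$$
\Phi(p)=\tfrac43-f-\tfrac13f^3+\tilde\Delta\big(p-\tfrac12\big)-\tilde\Omega\sqrt{pq},\qquad f=f(\eta p,1).\tag{5}
$$

Put $y=\eta p/\sqrt{\eta^2p^2+4}$.

**Theorem 4.** *The first equation below has a unique solution $p_c\in(0,1)$, which defines $\tilde\Omega_c$:*

$$
\frac{p_c}{q_c}=1-\frac23y_c(2+y_c),\qquad
\tilde\Omega_c=4\eta^2(p_cq_c)^{3/2}\,\frac{(1-y_c)^{3/2}}{(1+y_c)^{1/2}}.\tag{6}
$$

*In the limit of Theorem 1, at fixed $\tilde\Omega>0$, the following holds.*

*(a) For $\tilde\Omega\ge\tilde\Omega_c$, the population tends to a continuous function of $\tilde\Delta$, and $\mathcal Z\to1$.*

*(b) For $\tilde\Omega<\tilde\Omega_c$, there is exactly one detuning at which $\Phi$ has two minimizers $p_-<p_+$. The limiting population jumps there from $p_+$ to $p_-$, and*

$$
\mathcal Z\to\sqrt{p_-p_+}+\sqrt{q_-q_+}<1.\tag{7}
$$

*Proof.* With $\lambda=\eta p=1/f-f$, one has $\partial_\lambda f^2=-2f^3/(1+f^2)$. Therefore

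$$
\Phi''(p)=\frac{\tilde\Omega-b(p)}{4(pq)^{3/2}},\qquad
b(p)=4\eta^2(pq)^{3/2}\frac{(1-y)^{3/2}}{(1+y)^{1/2}}.
$$

Using $p\,\partial_py=y(1-y^2)$, we find

$$
p\,\partial_p\ln b=\tfrac32\big(1-p/q\big)-y(2+y).\tag{8}
$$

For $\eta>0$ the right side is strictly decreasing. For $\eta<0$ we have $-1<y<0$, and

$$
p^2\partial_p^2\ln b=-\tfrac32\big(1+p^2/q^2\big)+y^2(2y^2+2y-1)<0 .
$$

Since $b$ vanishes at both ends, in either case it rises to a single maximum and then falls. Setting Eq. (8) to zero gives Eq. (6), with $\tilde\Omega_c=\max b$.

For $\tilde\Omega\ge\tilde\Omega_c$, the function $\Phi$ is strictly convex and its minimizer is unique. For $\tilde\Omega<\tilde\Omega_c$, it is concave on exactly one interior interval. Its convex envelope then has exactly one straight segment $[p_-,p_+]$, which is horizontal at exactly one detuning.

By (R), the spin tends to a vector of length $1/2$ wherever the minimizer is unique. By monotonicity of the population, the same is true along sequences with $|\tilde\Delta|\to\infty$. At the exceptional detuning, all limit points lie on the chord joining the two Bloch vectors.

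With $p_\pm=\sin^2\theta_\pm$, the point of this chord nearest the origin is its midpoint, at distance $\frac12\cos(\theta_+-\theta_-)$. This point is reached, because in each finite system we can tune $\Delta$ so that $\langle\hat P\rangle=(p_-+p_+)/2$. This proves Eq. (7). ∎

Equation (6) is an explicit parametrization of the critical line. A value of $y_c$ gives $p_c$, then $\eta=2y_c/(p_c\sqrt{1-y_c^2})$, and then $\tilde\Omega_c$. Its limiting forms are

$$
\tilde\Omega_c\simeq\tfrac12\eta^2\ \ (\eta\to0),\qquad
\tilde\Omega_c\simeq\tfrac{75\sqrt{15}}{512}|\eta|^3\ \ (\eta\to-\infty),\qquad
\tilde\Omega_c\propto\sqrt\eta\ \ (\eta\to+\infty).
$$

For small $|\eta|$, taken after $\gamma\to0$, Eq. (5) reduces to $\frac12\eta^2pq-\tilde\Omega\sqrt{pq}$ plus terms linear in $p$. Its two minima have $\sqrt{pq}=\tilde\Omega/\eta^2$, so

$$
\mathcal Z\simeq\min(\Omega/\Omega_c,1),\qquad \Omega_c\simeq\frac{g^2n}{2c}.
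$$

By Corollary 2, $N_I$ impurities flip collectively, with critical frequency $\Omega_c(N_Ig)/N_I$.

### 4.3 Limits of the fitted model

On a ring the bath density is constant, and the effective Hamiltonian of Ref. [1] reduces to two levels. For any detuning-independent choice of its parameters, the energy is

$$
\text{const}-\tfrac12\sqrt{(\Delta+E_1)^2+Z_{\rm eff}^2\Omega^2}.
$$

This function of $\Delta$ is either smooth or piecewise linear. For $0<\Omega<\Omega_c$ the true limiting energy has a kink and is strictly concave on both sides of it. No such choice therefore reproduces even the leading order.

## 5 Stabilization of the repulsive Bose polaron

We now take the regime of Ref. [1]: equal traps $U=V$ and a fixed ratio $\alpha=g/g_B$. Then $\mathcal E(gp,\nu)=\alpha p\nu+o(\mu)$, and minimizing over $p$ gives

$$
E-E_B=\min_{0\le\nu\le\mu}\Big\{\mu-\nu+\tfrac12\alpha\nu-\tfrac12\sqrt{(\Delta+\alpha\nu)^2+\Omega^2}\Big\}+o(\mu).\tag{9}
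$$

This is the minimum of the lower adiabatic potential in the model of Ref. [1], with unit residue and no energy shift. That model is thus correct to leading order in this regime.

**Corollary 5.** *Fix $\alpha>1$, $\Omega/\mu>0$ and $\Delta/\mu$, and set*

$$
\Delta_*=\tfrac12\big[(\alpha-2)B-\alpha\mu\big],\qquad B=\sqrt{\mu^2+\frac{\Omega^2}{\alpha-1}}.\tag{10}
$$

*In the limit of Theorem 1, $\langle X^2\rangle/R^2\to0$ for $\Delta>\Delta_*$, and $\langle X^2\rangle/R^2\to1$ for $\Delta<\Delta_*$. In the first case the limiting population satisfies*

$$
p<p_*=\frac{B-\mu}{\alpha B+(\alpha-2)\mu}<\frac1\alpha.\tag{11}
$$

*Proof.* The function in Eq. (9) is strictly concave in $\nu$. Its minimum is therefore at the centre, $\nu=\mu$, or at the edge, $\nu=0$. The centre is lower precisely when

$$
\sqrt{(\Delta+\alpha\mu)^2+\Omega^2}-\sqrt{\Delta^2+\Omega^2}>(\alpha-2)\mu .
$$

The left side increases strictly with $\Delta$. At $\Delta_*$ the two roots equal $\frac12[\alpha B\pm(\alpha-2)\mu]$, so equality holds there. The population at the centre is

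$$
p=\frac12\Big[1-\frac{\Delta+\alpha\mu}{\sqrt{(\Delta+\alpha\mu)^2+\Omega^2}}\Big].
$$

It decreases with $\Delta$ and equals $p_*$ at $\Delta_*$. Rule (R) transfers these statements to the many-body ground state. ∎

The polaron that light holds inside the cloud therefore always has $gp<g_B$. Its averaged coupling lies below the miscibility threshold, and approaches it only as $\Omega\to\infty$.

For $\alpha=3$ and $\mu\approx8.9\,\omega_B$, Eq. (10) gives $\Delta_*\approx-8.9\,\omega_B$ at $\Omega=\omega_B$, and $\Delta_*\approx1.5\,\omega_B$ at $\Omega=40\,\omega_B$. Reference [1] reports about $-11.2\,\omega_B$ and $-3\,\omega_B$. The upward shift with the drive is reproduced, while the offsets indicate sizeable corrections at that particle number.

## 6 Conclusions and perspectives

We have derived the ground-state energy of a light-dressed Bose polaron from the many-body Hamiltonian, without fitting and uniformly in the system size. The result confirms the effective-potential picture at weak impurity coupling and replaces it at strong coupling, where undressing is completed at a finite Rabi frequency.

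Apart from Proposition 3, the results are asymptotic, and we give no rate of convergence. They do not resolve the effective mass or the zero-point motion of the impurity, which contribute at lower order. The jump in the population is proved in the limit $\gamma\to0$, and every finite system has a smooth crossover. Whether a true discontinuity survives in an infinite gas at fixed $\gamma>0$, as the spin-boson analogy [15] suggests, is left open.

## Appendix A: Impurity pinned at a point

We use units with $\mu=1$. Then $g_B=\varepsilon:=\sqrt\gamma$, $\Lambda=1+|g|/\varepsilon$, and $V=(x/R)^2$ or $0$. Limits are taken along arbitrary sequences with $\varepsilon\to0$ and $R\to\infty$, so they are uniform in all other parameters. Constants $C$ depend only on $\eta_0$. We allow $\varepsilon N=\int(1-V)_+dx+O(\varepsilon)$, so that all statements also apply to $N+1$ bosons.

For a fixed position $X$, let

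$$
\hat K_N=\hat H_B+\hat G\,\hat n(X)+\Delta\hat S_z+\Omega\hat S_x ,
$$

where $\hat G=g\hat P$ or $\hat G=\lambda\mathbb 1$, and $\|\hat G\|\le\eta_0$. Let $E_N$ be its lowest eigenvalue, $\Psi$ a real normalized ground state, and $\mu_N=E_N-E_{N-1}$.

### A.1 Removing and adding a boson

Let $\Psi_x=\Psi(x,\cdot)$ be the state left by removing a boson at $x$. Define

$$
\begin{aligned}
r&=\varepsilon N\|\Psi_x\|^2, & r_\uparrow&=\varepsilon N\|\hat P\Psi_x\|^2, & r_G&=\varepsilon N\langle\Psi_x|\hat G|\Psi_x\rangle,\\
t&=\varepsilon N\|\partial_x\Psi_x\|^2, & r_2&=\varepsilon^2N(N-1)\|\Psi(x,x,\cdot)\|^2, & k&=\varepsilon N\langle\Psi_x|\hat K_{N-1}-E_{N-1}|\Psi_x\rangle .
\end{aligned}
$$

We have $k\ge0$, and $|r'|,|r_\uparrow'|\le2\sqrt{rt}$ by Cauchy–Schwarz. Testing the eigenvalue equation with $\sum_iw(x_i)\Psi$, for bounded Lipschitz $w$, gives

$$
\int\Big[\tfrac14w'r'+w\big(\tfrac12t+r_2+k+(V-\mu_N)r\big)\Big]dx+w(X)r_G(X)=0.\tag{A1}
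$$

Dropping Bose symmetry does not lower the ground-state energy [21]. Indeed, replace each spin component by the square root of its permutation-averaged squared modulus, and give the two components opposite signs. This preserves the potential terms and does not increase the kinetic or Rabi term.

We may therefore use $\chi(x_0)\Psi$ as a trial state for $N+1$ bosons. For real $\chi$,

$$
\int\Big[\tfrac12\chi'^2+(V+r-\mu_{N+1})\chi^2\Big]dx+\langle\hat G\rangle\chi(X)^2\ge0.\tag{A2}
$$

On the ring choose $\chi$ constant. In the trap choose it flat on $[-R,R]$ and falling linearly to zero over a length $\sqrt R$. After normalization $\chi^2\le1/(2R)$. Applying Eq. (A2) to $N-1$ bosons yields

$$
\mu_N\le\frac1{2R}\Big(\int_{-R}^RV\,dx+\varepsilon N\Big)+o(1)=1+o(1).\tag{A3}
$$

### A.2 Local bounds

**Lemma A1.** *Let $I$ be an interval of length $\ell$, let $a>0$, and put $z=\ell^{-1}(\int_Ir\,dx-\varepsilon)_+$. Then*

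$$
\frac1\ell\int_I(a\,t+r_2)\,dx\ge\frac{z^2}{1+\ell^2z/a}.\tag{A4}
$$

*Proof.* For $x,y\in I$ we have $|\psi(x)|\le|\psi(y)|+\sqrt\ell\,\|\psi'\|_{L^2(I)}$. Cauchy–Schwarz then gives, for $\beta>0$,

$$
a\int_I|\psi'|^2+\beta|\psi(y)|^2\ge\frac{\beta/\ell}{1+\beta\ell/a}\int_I|\psi|^2 .
$$

Apply this to the $x_1$-dependence of $\Psi$ with the other coordinates fixed. If $j\ge1$ of them lie in $I$, take $\beta=\varepsilon j$ and average $y$ over their positions. Integrate over the other coordinates and multiply by $\varepsilon N/\ell$.

The left side of Eq. (A4) is then at least $\langle\hat z^2/(1+\ell^2\hat z/a)\rangle$. Here $\hat z=\varepsilon(\hat N_{\rm cell}-1)_+/\ell$, and $\hat N_{\rm cell}$ counts the bosons in $I$. This function of $\hat z$ is convex and increasing, so Jensen's inequality finishes the proof. ∎

**Lemma A2.** *For every $y$,*

$$
\int_{y-1}^{y+1}(r+t+r_2+k+Vr)\,dx\le C.
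$$

*Consequently $r$ and $r_\uparrow$ are uniformly bounded and equicontinuous, and $r(y)\to0$ if $V(y)\to\infty$.*

*Proof.* Take $w=e^{-|x-y|}$ in Eq. (A1). We have $|w'|\le w$ and

$$
w(X)r(X)\le\int wr+\int|(wr)'|\le2\int w\big(r+\sqrt{rt}\big).
$$

Using Eq. (A3) and Young's inequality, we obtain

$$
\int w\big(\tfrac14t+r_2+k+Vr\big)\le C_0\int wr,\tag{A5}
$$

where $C_0$ depends only on $\eta_0$.

Set $A=e(C_0+1)$ and $a=1/8$, and choose $\ell$ with $16A\ell^2\le1$. The right side of Eq. (A4) is then at least $Az-2A^2$, as one checks separately for $z\le2A$ and $z\ge2A$. Cover space by cells of length $\ell$. On each cell $w$ varies by at most a factor $e$. Summing gives

$$
\int w\big(\tfrac18t+r_2\big)\ge(C_0+1)\int wr-C .
$$

Together with Eq. (A5) this bounds $\int wr$, and then every other term. The remaining claims follow from $((\sqrt r)')^2\le t$ and $|r_\uparrow'|\le2\sqrt{rt}$. ∎

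### A.3 The local limit

Take centres $y$ with $V(y)$ bounded, and shift $y$ to the origin. By Lemma A2, a subsequence has the following properties:

- $V$ tends locally uniformly to a constant $v$.
- $\sqrt r$ tends to a bounded function $\varphi\ge0$, locally uniformly and weakly in $H^1_{\rm loc}$.
- $t$, $r_2$ and $k$ converge weakly to measures $t_\infty$, $r_{2,\infty}$ and $k_\infty$.

Lower semicontinuity gives $t_\infty\ge\varphi'^2$. Also $r_{2,\infty}\ge\varphi^4$. To see this, sum Eq. (A4) over cells against a non-negative test function, and let $\varepsilon\to0$, $\ell\to0$ and $a\to0$ in this order. The term containing $t$ is $O(a)$ by Lemma A2.

Suppose that $\mu_N\le\mu'+o(1)$, and put $\nu=\mu'-v$, which may be negative. For compactly supported $w\ge0$, Eq. (A1) becomes

$$
\int\Big[\tfrac12w'\varphi\varphi'+w\big(\tfrac12\varphi'^2+\varphi^4-\nu\varphi^2\big)\Big]dx+\int w\,dk_\infty+\lambda w(0)\varphi(0)^2\le0.\tag{A6}
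$$

This holds as written if $y=X$ and $\hat G\to\lambda\mathbb 1$. It holds without the last term if $|y-X|\to\infty$.

**Lemma A3.** *$\mu_N\to1$.*

*Proof.* In view of Eq. (A3), suppose that $\mu_N\le\mu'$ along a sequence, with $0<\mu'<1$. For $|y-X|\to\infty$, Eq. (A6) implies $(\varphi^2)''\ge4\varphi^2(\varphi^2-\nu)$. Thus $\varphi^2$ is strictly convex wherever it exceeds $\nu_+$, and would grow without bound in one direction from any such point. Hence $\varphi^2\le\nu_+$.

For fixed $A>1$ it follows that $r(y)\le(\mu'-V(y))_++o(1)$, uniformly for $|y|\le AR$ and $|y-X|\ge\sqrt R$. The region $|y-X|<\sqrt R$ contributes at most $C\sqrt R$ to $\int r$. In the trap, Eq. (A1) with $w=1$ gives $\int Vr\le CR$, so the region $|y|>AR$ contributes at most $CR/A^2$. Altogether,

$$
\varepsilon N=\int r\le\int(\mu'-V)_+\,dx+o(R)+CR/A^2 .
$$

For large $A$ this contradicts $\varepsilon N=\int(1-V)_+dx+O(\varepsilon)$. ∎

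**Lemma A4.** *Let $y=X$, $\hat G\to\lambda\mathbb 1$ and $\nu=1-v$. Then $k_\infty=0$. Moreover $\varphi(0)=f(\lambda,\nu)$ if $\nu\ge0$, and $\varphi(0)\le f(\lambda,0)$ if $\nu<0$. If $\lambda=0$, then $\varphi$ is constant.*

*Proof.* By Eq. (A2) and Lemma A3, the quadratic form

$$
Q(\chi)=\int\big[\tfrac12\chi'^2+(\varphi^2-\nu)\chi^2\big]dx+\lambda\chi(0)^2
$$

is non-negative on compactly supported $H^1$ functions. Let $\zeta_L=\zeta(x/L)$, where $\zeta$ is a smooth cutoff equal to one on $[-1,1]$. With $w=\zeta_L^2$, Eq. (A6) reads

$$
Q(\zeta_L\varphi)+\int\zeta_L^2\,dk_\infty\le\tfrac12\int\zeta_L'^2\varphi^2\,dx\le C/L .
$$

Both terms on the left are non-negative. Therefore $k_\infty=0$ and $Q(\zeta_L\varphi)\to0$ as $L\to\infty$. The Cauchy–Schwarz inequality for $Q$ then gives $Q(\chi,\varphi)=0$ for every test function $\chi$. This means

$$
\varphi''=2(\varphi^2-\nu)\varphi\quad(x\ne0),\qquad \varphi'(0^+)-\varphi'(0^-)=2\lambda\varphi(0).
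$$

By uniqueness for this equation, either $\varphi>0$ everywhere or $\varphi\equiv0$. The second case is excluded by $Q\ge0$ when $\nu>0$, and also when $\nu=0$ and $\lambda<0$.

For $\nu>0$, a bounded positive solution on a half-line tends to $\sqrt\nu$, since the closed orbits of this equation change sign. The first integral gives $\varphi'(0^\pm)=\pm(\nu-\varphi(0)^2)$. Hence $\nu-\varphi(0)^2=\lambda\varphi(0)$, that is, $\varphi(0)=f(\lambda,\nu)$.

For $\nu\le0$, a bounded positive solution decays on both sides and obeys $\varphi'^2=\varphi^4-2\nu\varphi^2$. The jump condition then requires $\lambda<0$ and $\varphi(0)^2=\lambda^2+2\nu$.

These cases give the stated values. For $\lambda=0$ they give $\varphi\equiv\sqrt{\nu_+}$. ∎

Let $W_X(\lambda)$ be the lowest eigenvalue of $\hat H_B+\lambda\hat n(X)-E_B$. The Hellmann–Feynman theorem gives $W_X'(\lambda)=r(X)/\varepsilon$. Integrate this using Lemma A4, or Lemma A2 when $V(X)\to\infty$. For $|\lambda|\le|g|$ we obtain

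$$
W_X(\lambda)\ge\mathcal E(\lambda,\nu(X))-o(\Lambda)\ \ \text{for all }X,\qquad
W_X(\lambda)=\mathcal E(\lambda,\nu(X))+o(\Lambda)\ \ \text{for }|X|\le R.\tag{A7}
$$

## Appendix B: Proof of Theorem 1

### B.1 Decoupling of the spin

**Lemma B1.** *For $\hat G=g\hat P$, uniformly in $X$, $\Delta$ and $\Omega$,*

$$
E_N-E_B\ge\min_p\{W_X(gp)+s(p)\}-o(\Lambda).\tag{B1}
$$

*Proof.* Put $p=\langle\hat P\rangle$. Since $|\langle\hat S_x\rangle|\le\sqrt{pq}$, the variational principle for $\hat H_B+gp\,\hat n(X)$ gives

$$
E_N-E_B\ge W_X(gp)+s(p)+\frac g\varepsilon\big[r_\uparrow(X)-p\,r(X)\big].\tag{B2}
$$

Suppose that Eq. (B1) fails by at least $\theta\Lambda$ along a sequence, with $\theta>0$. The functions

$$
h\mapsto\frac{E_N(\Delta+h\Lambda)-E_N(\Delta)}{\Lambda}
$$

are concave and $\frac12$-Lipschitz. A subsequence converges to a concave function $u(h)$, which is differentiable almost everywhere.

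Both sides of Eq. (B1) are $\frac12$-Lipschitz in $\Delta$. Shifting $\Delta$ by less than $\theta\Lambda/2$ therefore leaves a violation of at least $\theta\Lambda/2$. After such a shift we may assume that $u$ is differentiable at $0$. The inequality $E_N(\Delta+h\Lambda)\le E_N(\Delta)+h\Lambda(p-\frac12)$ then implies

$$
p\to u'(0)+\tfrac12 .
$$

Since $|g|/\varepsilon\le\Lambda$, it suffices to show that the bracket in Eq. (B2) tends to zero. If $V(X)\to\infty$, this follows from Lemma A2. Otherwise take a local limit centred at $X$, with $r_\uparrow\to\varrho$ locally uniformly.

The key point is that removing a boson cannot change the polarization. The operator inequality $\hat K_{N-1}(\Delta)\ge E_{N-1}(\Delta+h\Lambda)-h\Lambda\hat S_z$ gives

$$
\frac{k}{\Lambda}\ge\frac{E_{N-1}(\Delta+h\Lambda)-E_{N-1}(\Delta)}{\Lambda}\;r-h\big(r_\uparrow-\tfrac12r\big).\tag{B3}
$$

By Lemma A3, applied at both detunings, the fraction multiplying $r$ tends to $u(h)$.

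The left side of Eq. (B3) tends weakly to zero. If $\Lambda\to\infty$, this follows from Lemma A2. If $\Lambda$ stays bounded, then $|g|\le\varepsilon\Lambda\to0$, and Lemma A4 with $\lambda=0$ gives $k_\infty=0$. One of these cases holds along a subsequence.

We conclude that $h(\varrho-\frac12\varphi^2)\ge u(h)\varphi^2$ for all $h$. This holds pointwise, because $\varrho$ and $\varphi$ are continuous. Letting $h\to0$ from both sides yields

$$
\varrho=\big(u'(0)+\tfrac12\big)\varphi^2 .
$$

Hence $r_\uparrow(X)-p\,r(X)\to0$, which contradicts the assumed violation. ∎

### B.2 Lower and upper bounds

For the lower bound, drop the kinetic energy of the impurity. Then $E\ge\inf_X[U(X)+E_N]$, where $E_N$ is the pinned energy at $X$. Insert Eqs. (B1) and (A7). Positions with $|X|>R$ have $\nu(X)=0$ and $U(X)\ge U(R)$, so they do not lower the minimum. This gives the lower bound in Eq. (4).

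For the upper bound, let $(X_0,p)$ be a minimizer in Eq. (4). Take the product of three factors:

- the ground state of $\hat H_B+gp\,\hat n(X_0)$, with scaled density $r$;
- the spin state $\sqrt p\,|{\uparrow}\rangle-\sqrt q\,|{\downarrow}\rangle$;
- a normalized real wave packet $\chi$ of fixed smooth even shape, centred at $X_0$ and supported within a distance $\sigma=A/\sqrt\Lambda$ of it.

Its energy above $E_B$ is at most

$$
U(X_0)+W_{X_0}(gp)+s(p)+\frac{C\Lambda}{MA^2}+\frac{M\omega_I^2A^2}{2\Lambda}+\frac{gp}{\varepsilon}\int\chi^2\,\big[r(x)-r(X_0)\big]dx .
$$

At fixed $A$, the term containing $\omega_I$ is $o(\Lambda)$ by assumption. The last term is also $o(\Lambda)$. If $\Lambda\to\infty$, then $\sigma\to0$ and $r$ is equicontinuous by Lemma A2. If $\Lambda$ stays bounded, then $g\to0$ and the local limit of $r$ is constant by Lemma A4.

Now insert Eq. (A7), divide by $\Lambda$, pass to the limit, and finally let $A\to\infty$. This gives the upper bound and proves Theorem 1. ∎
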